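\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\openone}

\begin{document}

\title{Quantum Data Compression of an Ensemble into a Fixed Number of Qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum memory is scarce and classical memory is not, so it is natural to ask how much of an ensemble of $N$ identically prepared systems has to be stored quantum mechanically.
We show that the answer is set by the tolerated error $\eps$ alone, and find it.
For qubits, pure or mixed, we obtain the smallest possible error exactly, for every $N$ and every memory size: eight qubits and a classical record hold an arbitrarily large ensemble to within $0.6\%$ in trace distance.
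For states of rank at most $r$ in dimension $d$, we prove that $m\log_2(1/\eps)+c_m+o(1)$ qubits are necessary and sufficient, where $m=r(2d-r-1)/2$ and the constant $c_m$ is given by a zero of a Bessel function.
We also find exactly how well a spin component can be estimated from a limited memory when its direction is announced after storage.
\end{abstract}
\maketitle

Everything that a classical sample reveals about its source can be written down as a list of frequencies.
No written record does the same for a quantum sample: any measurement which learns enough to replace the systems also destroys part of what they carried.
Some of the ensemble must therefore be kept in a quantum memory.
The quantum Schur-Weyl transform \cite{bacon,plesch} shows that $\log_2[N+1]$ qubits are enough for $N$ copies of a pure qubit, and Rozema \textit{et al.} demonstrated this by compressing three photonic qubits into two \cite{rozema}.
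They also pointed out that a fair test of a small quantum memory should place no unreasonable limit on the classical memory that accompanies it.
In this paper we solve the compression problem under exactly that condition.
The number of qubits required turns out not to grow with $N$, and we determine how it depends on the error, for pure and mixed states of any dimension.

Much is known about the \textit{total} memory, in which bits and qubits are counted together.
Schur-Weyl compression has been extended to mixed states \cite{yce}, and its leading cost has been optimized for qubits \cite{ych} and for qudits \cite{ybch}.
For a known spectrum with $r$ distinct nonzero eigenvalues, Hayden \textit{et al.} recently found the cost at vanishing error to be $m\log_2N$ plus an explicit constant \cite{hayden}, where
\begin{equation}
m=r(2d-r-1)/2
\end{equation}
is half the number of parameters in the eigenbasis.
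Less is known about the \textit{quantum} share.
The best general result is that of Yang, Bai, Chiribella and Hayashi \cite{ybch}, who estimate the state gently and store only the deviation from the estimate.
For full-rank, nondegenerate states and any small fixed $\delta>0$, they use $2m\delta\log_2N$ qubits and achieve an error $O(N^{-\delta/2})+O(N^{-\kappa})$, with an exponent $\kappa$ that depends on $\delta$.
Read as a relation between memory and error, this guarantee costs at least $4m\log_2(1/\eps)$ qubits to leading order.
They also prove that the quantum memory cannot be removed altogether.
Our results close the gap between these two statements.
(Related limits have been found for other tasks. Namiki bounded the fidelity with which optical coherent states pass through a channel of limited quantum dimension \cite{namiki}. Wang, Xue and Liu found a memory cost that saturates at $\frac{d-1}{2}\log_2(1/\eps)$ for estimating a pure state while simulating a histogram, a task which does not require the ensemble to be restored \cite{wang}.)

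We allow the encoder to perform any measurement on $\rho^{\otimes N}$, and to keep the classical outcome together with a quantum system of dimension $D$.
The decoder may apply any operation that depends on this outcome, and the two share no entanglement.
If $\mathcal C$ is the resulting channel, the smallest achievable error is
\begin{equation}
\label{eq:error}
\eps(N,D)=\inf_{\mathcal C}\,\sup_{\rho}\ \tfrac12\big\|\mathcal C(\rho^{\otimes N})-\rho^{\otimes N}\big\|_1 ,
\end{equation}
where $\rho$ ranges over all states of rank at most $r$ in dimension $d\ge2$.
This error refers to the whole ensemble, so it bounds the change in the statistics of every later measurement, including collective ones.

The protocol begins with the Schur-Weyl transform.
For qubits, we measure the total spin $n/2$ and discard the permutation information, which leaves $n+1$ levels $\ket a$, labelled by the number $a$ of flipped spins.
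We then make a coarse measurement of the spin's direction, of the kind used to study the disturbance of an ensemble \cite{banaszek}.
Its outcomes are rotations $U$, and its measurement operators are $\sqrt{n+1}\,UKU^\dagger$, where
\begin{equation}
\label{eq:window}
K=\sum_{a=0}^{D-1}k_a\proj a,\qquad \sum_a k_a^2=1 .
\end{equation}
Once the outcome is known, applying $U^\dagger$ places the system in the lowest $D$ levels with certainty.
These levels are stored, and $n$ and $U$ are written down.
The decoder applies $U$, supplies a maximally mixed permutation register, and inverts the transform.

Our first result is that, with the right choice of $k_a$, no other protocol does better.
For $D\le N$,
\begin{equation}
\label{eq:qubit}
\eps(N,D)=1-\lambda_{\max}\big(M^{(N)}\big)\le\frac{3}{2D+1},
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue of the $D\times D$ matrix
\begin{equation}
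\label{eq:M}
M^{(N)}_{ab}=\frac{N+1}{2N+1}\,\frac{\binom Na\binom Nb}{\binom{2N}{a+b}},\qquad 0\le a,b<D .
\end{equation}
The optimal $k_a$ for spin $n/2$ form the leading eigenvector of $M^{(n)}$ (if $n<D$ the spin is simply stored).
Equation \ref{eq:qubit} holds whether or not the qubits are promised to be pure.
For $D=1$ it gives the measure-and-prepare fidelity $(N+1)/(2N+1)$, and for $D>N$ the error is zero, which is the result of Refs.~\cite{plesch,rozema}.
In between, three qubits can be kept in \textit{one} with fidelity $(16+2\sqrt{29})/35\approx0.765$.
As $N\to\infty$ the fidelity of a one-qubit memory decreases only to $(3+\sqrt5)/8\approx0.655$, whereas without a classical record it could not exceed $2/(N+1)$.
Eight qubits keep the error below $0.6\%$ for every $N$.
(Full derivations of this and the following results are in the Supplemental Material.)

To see what sets the error, picture the eigenbases of $\rho$ as a phase space of $2m$ real dimensions.
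A memory of dimension $D$ can cover a region containing about $D$ cells.
The measurement must confine the state to such a region, and it disturbs the state least when its profile varies as slowly as possible.
This is the problem of finding the drum of given volume with the lowest note, whose solution is a ball.
Let $\zeta_m$ be the first positive zero of the Bessel function of order $m-1$, and define
\begin{equation}
\label{eq:ED}
E_D=\frac{\zeta_m^2}{4\,(m!\,D)^{1/m}},\qquad t=E_D^{1/3}.
\end{equation}
Our second result makes the picture precise.
For every $d$ and $r$, whenever $t<1/3$,
\begin{equation}
\label{eq:qudit}
\begin{split}
\sup_N\ \eps(N,D)&\le\frac{E_D}{1-3t},\\
\liminf_{N\to\infty}\ \eps(N,D)&\ge(1-3t)\,E_D .
\end{split}
\end{equation}
The upper bound requires no knowledge of the spectrum, and no gap between the eigenvalues.
The two bounds meet as $D$ grows, so the smallest memory that stores ensembles of every size with error $\eps$ has
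\begin{equation}
\label{eq:cost}
\log_2D=m\log_2\frac{\zeta_m^2}{4\eps}-\log_2m!+o(1)
\end{equation}
qubits as $\eps\to0$.
For qubits this reads $D\simeq1.446/\eps$.
The leading term is a quarter of that guaranteed in Ref.~\cite{ybch}.
It cannot be lowered even if the spectrum is known in advance, provided that its $r$ nonzero eigenvalues are distinct.

Rozema \textit{et al.} judged their memory by a different standard: the variance with which one can estimate the spin of a pure qubit along an axis that is chosen after storage \cite{rozema}.
Averaged over states and axes, the uncompressed ensemble gives a variance of $1/(6N)$.
Our third result is that the smallest average variance $v$ of any unbiased estimate from a memory of dimension $D\le N$ is given by
\begin{equation}
\label{eq:var}
6Nv=1+\frac{\gamma}{1-2\gamma/(N+2)},
\end{equation}
where
\begin{equation}
\label{eq:gamma}
\gamma=\min_p\sum_{a=0}^{D-1}(a+1)\Big(1-\frac aN\Big)\frac{(p_a-p_{a+1})^2}{p_a+p_{a+1}} .
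\end{equation}
The minimum is over probability distributions $p_0,\dots,p_{D-1}$, with $p_D=0$ and $0/0=0$, and the optimal protocol is again equation \ref{eq:window}, now with $k_a=\sqrt{p_a}$.
For three qubits, the variance is $4/27$ with no quantum memory and $2/21$ with one stored qubit, compared to $1/18$ with two.
For $N\ge10$ we have $6Nv\le1+3/D$.
Eight qubits, which hold 255 copies under Schur-Weyl compression, thus retain more than $98\%$ of the statistical power of any number of copies.

The classical record is of modest size.
At the price of an additional error $3\delta$, it can be limited to $(m+r-1)\log_2N+\log_2\log_2N+2\log_2(1/\delta)+O(1)$ bits.
For pure states this matches the size of the Schur-Weyl memory to leading order, so all but a fixed number of its qubits are exchanged for bits, essentially one for one.
For a known nondegenerate spectrum the leading term can be reduced to the optimal $m\log_2N$.
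For an unknown full-rank spectrum our record is longer than that of Ref.~\cite{ybch}, by $\frac{d-1}{2}\log_2N$ bits at leading order, and we have not tried to shorten it.

Finally, the same results apply to communication, since the stored system can be teleported: an ensemble of any size can be sent with a fixed amount of entanglement, given by equation \ref{eq:cost}.
We have counted only what must be kept between encoding and decoding, and efficient circuits for the optimal measurements remain to be found.
The case $N=3$, $D=2$ involves only the four levels already produced in Ref.~\cite{rozema}, and would make a natural first experiment.

\begin{thebibliography}{99}
\bibitem{bacon} D. Bacon, I. L. Chuang, and A. W. Harrow, Phys. Rev. Lett. \textbf{97}, 170502 (2006).
\bibitem{plesch} M. Plesch and V. Bu\v{z}ek, Phys. Rev. A \textbf{81}, 032317 (2010).
\bibitem{rozema} L. A. Rozema, D. H. Mahler, A. Hayat, P. S. Turner, and A. M. Steinberg, Phys. Rev. Lett. \textbf{113}, 160504 (2014).
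\bibitem{yce} Y. Yang, G. Chiribella, and D. Ebler, Phys. Rev. Lett. \textbf{116}, 080501 (2016).
\bibitem{ych} Y. Yang, G. Chiribella, and M. Hayashi, Phys. Rev. Lett. \textbf{117}, 090502 (2016).
\bibitem{ybch} Y. Yang, G. Bai, G. Chiribella, and M. Hayashi, IEEE Trans. Inf. Theory \textbf{64}, 4766 (2018).
\bibitem{hayden} P. Hayden, A. Maloney, J. Wang, and Y. Yang, arXiv:2610.06742.
\bibitem{namiki} R. Namiki, Phys. Rev. A \textbf{93}, 052336 (2016).
\bibitem{wang} Z. Wang, X. Xue, and X. Liu, arXiv:2612.50523.
\bibitem{banaszek} K. Banaszek and I. Devetak, Phys. Rev. A \textbf{64}, 052307 (2001).
\bibitem{abreu} L. D. Abreu, arXiv:2608.12248.
\bibitem{liebsolovej} E. H. Lieb and J. P. Solovej, Acta Math. \textbf{212}, 379 (2014).
\bibitem{depalma} G. De Palma, D. Trevisan, and V. Giovannetti, IEEE Trans. Inf. Theory \textbf{62}, 2895 (2016).
\bibitem{chiribella} G. Chiribella, Lect. Notes Comput. Sci. \textbf{6519}, 9 (2011).
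\bibitem{efron} B. Efron and C. Stein, Ann. Statist. \textbf{9}, 586 (1981).
\bibitem{borel} A. Borel and F. Hirzebruch, Amer. J. Math. \textbf{80}, 458 (1958); A. L. Besse, \textit{Einstein Manifolds} (Springer, 1987), Chap. 8.
\bibitem{hormander} L. H\"ormander, Acta Math. \textbf{113}, 89 (1965); J.-P. Demailly, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15}, 457 (1982).
\bibitem{cheng} S.-Y. Cheng, Math. Z. \textbf{143}, 289 (1975); I. Chavel, \textit{Eigenvalues in Riemannian Geometry} (Academic, 1984), Chap. III.
\bibitem{berard} P. B\'erard and D. Meyer, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15}, 513 (1982).
\bibitem{berezin} F. A. Berezin, Math. USSR Izv. \textbf{6}, 1117 (1972); E. H. Lieb, Commun. Math. Phys. \textbf{31}, 327 (1973).
\bibitem{berman} R. J. Berman, arXiv:0811.3341.
\bibitem{keyl} M. Keyl and R. F. Werner, Phys. Rev. A \textbf{64}, 052311 (2001); M. Hayashi and K. Matsumoto, Phys. Rev. A \textbf{66}, 022311 (2002).
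\bibitem{tropp} J. A. Tropp, Found. Comput. Math. \textbf{12}, 389 (2012).
\end{thebibliography}

\newpage

\section*{\bf Supplemental Material}

\section{Compressing a Single Block}
\label{sec:block}

After the Schur-Weyl transform,
\begin{equation}
\rho^{\otimes N}=\bigoplus_\lambda q_\lambda\,\rho_\lambda\otimes\tau_\lambda .
\end{equation}
Here $\lambda$ runs over partitions of $N$ with at most $r$ rows, $q_\lambda$ is a probability, and $\tau_\lambda$ is the maximally mixed state of the permutation register.
The state $\rho_\lambda$ is proportional to $\pi_\lambda(\rho)$, where $\pi_\lambda$ is the irreducible polynomial representation on a space $V_\lambda$ of dimension $d_\lambda$, with highest-weight vector $\ket\lambda$.
Measuring $\lambda$, and discarding and later replacing $\tau_\lambda$, causes no error.

The coherent states $\ket z=\pi_\lambda(U)\ket\lambda$ are labelled, up to a phase, by points $z$ of the flag manifold
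\begin{equation}
X=\mathrm U(d)/[\mathrm U(1)^r\times\mathrm U(d-r)],
\end{equation}
which has complex dimension $m$.
Let $dz$ be its invariant probability measure and $d\mu=d_\lambda\,dz$, so that $\int\proj z\,d\mu=\id$ by Schur's lemma.
For a Hermitian $K$ we write $u_K(z)=\bra zK\ket z$, and $\Var_zK$ for its variance in $\ket z$. Then
\begin{equation}
\label{eq:energy}
\mathcal E(K):=\int\Var_zK\,d\mu=\Tr K^2-\int u_K^2\,d\mu .
\end{equation}
Define $\eps_\lambda=1-F_\lambda$ to be the minimum of $\mathcal E(K)$ over all $K\ge0$ with $\Tr K^2=1$ and rank at most $D$.

\subsection{Achieving the error $\eps_\lambda$}
Take an optimal $K$, and let $K_U=\pi_\lambda(U)K\pi_\lambda(U)^\dagger$.
The operators $\sqrt{d_\lambda}\,K_U$, with $U$ Haar distributed, form a measurement, and each has a range of dimension at most $D$.
Storing this range gives the channel
\begin{equation}
\mathcal C_\lambda(\sigma)=d_\lambda\int K_U\,\sigma\,K_U\,dU .
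\end{equation}
The channel is covariant, so $\mathcal C_\lambda(\proj\lambda)$ commutes with all diagonal unitaries.
Since the highest weight has multiplicity one, $\ket\lambda$ is an eigenvector of this output, with eigenvalue $\int u_K^2\,d\mu=F_\lambda$.
By covariance,
\begin{equation}
\label{eq:eigen}
\mathcal C_\lambda(\proj z)\ket z=F_\lambda\ket z
\end{equation}
for every $z$.
The trace distance between input and output is therefore exactly $\eps_\lambda$ for every coherent state.

Every $\rho_\lambda$ is a mixture of coherent states.
To see this, write
\begin{equation}
\pi_\lambda(\rho)=\int\pi_\lambda(\sqrt\rho)\proj z\pi_\lambda(\sqrt\rho)\,d\mu .
\end{equation}
For any unitary $U$, the matrix $\sqrt\rho\,U$ is a unitary times an upper triangular matrix, and the latter only rescales $\ket\lambda$.
Hence $\pi_\lambda(\sqrt\rho)\ket z$ is a multiple of a coherent state.
By convexity of the trace distance, the error is at most $\eps_\lambda$ for every $\rho_\lambda$, and so
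\begin{equation}
\label{eq:upperblock}
\eps(N,D)\le\max_\lambda\eps_\lambda .
\end{equation}

\subsection{A bound on all protocols}
Every allowed channel has Kraus operators of rank at most $D$, since each is the product of a decoding operator and an encoding operator that passes through the memory.
(For a continuous record, sums over Kraus operators become integrals.)
Let $A:V_\lambda\to V_\nu$ have rank at most $D$, and put $K=(A^\dagger A)^{1/2}$ and $K'=(AA^\dagger)^{1/2}$.
The singular-value decomposition and the Cauchy-Schwarz inequality give $|\bra{z,\nu}A\ket{z,\lambda}|^2\le u_K(z)\,u_{K'}(z)$.
Applying Cauchy-Schwarz again, to the integral,
\begin{equation}
\label{eq:kraus}
\int|\bra{z,\nu}A\ket{z,\lambda}|^2dz\le\Tr(A^\dagger A)\sqrt{\frac{F_\lambda F_\nu}{d_\lambda d_\nu}} .
\end{equation}
Pure ensembles are the coherent states of $\lambda=(N)$.
The Kraus operators restricted to this block obey $\sum\Tr A^\dagger A\le d_\lambda$, so the average fidelity is at most $F_{(N)}$.
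The trace distance is at least the infidelity, and so, even for pure inputs alone,
\begin{equation}
\label{eq:lowerblock}
\eps(N,D)\ge\eps_{(N)} .
\end{equation}

\section{Optimal Compression of Qubits}
\label{sec:qubit}

For qubits, $V_\lambda$ is the symmetric subspace of $n=\lambda_1-\lambda_2\le N$ qubits, and we write $F_n$ for $F_\lambda$.
If $n<D$, then $K\propto\id$ gives $F_n=1$, so we assume $n\ge D$.

\subsection{Rearranging the measurement operator}
Call a positive operator \textit{passive} if it is diagonal in the basis $\ket a$ with nonincreasing entries.
Let $K^\downarrow$ be the passive operator with the same spectrum as $K$.
We need the inequality
\begin{equation}
\label{eq:rearr}
\int u_K^2\,d\mu\le\int u_{K^\downarrow}^2\,d\mu .
\end{equation}
This is a case of a theorem of Abreu \cite{abreu}, which extends that of Lieb and Solovej \cite{liebsolovej} and has a bosonic precursor in Ref.~\cite{depalma}.
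We include a short proof based on particle loss, because one of its steps is used again in section \ref{sec:var}.

Let $\mathcal L$ trace out one qubit, so that
\begin{equation}
\mathcal L(\proj a)=\frac{n-a}{n}\proj a+\frac an\proj{a-1} .
\end{equation}
Let $P_s$ project onto the levels $a<s$.
Then $\mathcal L(P_s)$ is passive, with $s-1$ entries equal to $(n+1)/n$ and at most one further nonzero entry.
For any projector $P$ of rank $s$, the operator $\mathcal L(P)$ has trace $s$ and lies between $0$ and $\mathcal L(\id)=\frac{n+1}{n}\id$.
It follows that
\begin{equation}
\label{eq:loss}
\mathcal L(P)\prec\mathcal L(P_s),
\end{equation}
where $\prec$ denotes majorization of spectra.

A passive $Y$ is a positive combination of the $P_s$, so $\mathcal L(Y)$ is passive.
The sum of any given number of largest eigenvalues is a subadditive function, and it is additive on passive operators.
Equation \ref{eq:loss} therefore implies $\mathcal L(WYW^\dagger)\prec\mathcal L(Y)$ for every unitary $W$.
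Any $Y'\prec Y$ is a mixture of such conjugates, so $\mathcal L(Y')\prec\mathcal L(Y)$ as well.
Iterating, $\mathcal L^s(K)\prec\mathcal L^s(K^\downarrow)$ for all $s$.

Now $\int\proj z^{\otimes2}dz$ is the symmetric projector on $2n$ qubits divided by $2n+1$.
Writing this projector as an average over permutations, and sorting them by the number $s$ of qubits exchanged between the two halves (as in Ref.~\cite{chiribella}), gives
\begin{equation}
\int u_K^2\,d\mu=\frac{n+1}{2n+1}\sum_{s=0}^n\frac{\binom ns^2}{\binom{2n}n}\Tr\big[\mathcal L^{n-s}(K)^2\big].
\end{equation}
No term decreases when $K$ is replaced by $K^\downarrow$, which proves equation \ref{eq:rearr}.

\subsection{The optimal error}
We may now take $K$ as in equation \ref{eq:window}, with nonincreasing $k_a$.
In a coherent state, $a$ is binomially distributed with some parameter $y$, and $y$ is uniform on $[0,1]$ under $dz$.
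Thus $u_K=\sum_ak_a\binom nay^a(1-y)^{n-a}$, and a beta integral gives
\begin{equation}
\label{eq:form}
\int u_K^2\,d\mu=\sum_{a,b}k_aM^{(n)}_{ab}k_b .
\end{equation}
The matrix has positive entries, so its leading eigenvector is positive and defines an allowed $K$.
Hence $F_n=\lambda_{\max}(M^{(n)})$.

To match equations \ref{eq:upperblock} and \ref{eq:lowerblock}, we must show that $F_{n+1}\le F_n$.
The function $u_{P_s}(y)$ is the probability that fewer than $s$ of $n$ uniform points lie below $y$.
Equivalently, it is the probability that a $\mathrm{Beta}(s,n+1-s)$ variable exceeds $y$.
If $Y_s$ denotes $n+1$ times this variable, then
\begin{equation}
\label{eq:min}
\int u_{P_s}u_{P_{s'}}\,d\mu=\mathbb E\min(Y_s,Y'_{s'}),
\end{equation}
with $Y_s$ and $Y'_{s'}$ independent.
A $\mathrm{Beta}(s,n+2-s)$ variable is the product of independent $\mathrm{Beta}(s,n+1-s)$ and $\mathrm{Beta}(n+1,1)$ variables.
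Increasing $n$ by one therefore multiplies each of $Y_s$ and $Y'_{s'}$ by an independent factor of mean one.
The minimum is a concave function, so by Jensen's inequality equation \ref{eq:min} cannot increase.
Neither can equation \ref{eq:form}, for any nonincreasing $k_a$, since $K$ is then a positive combination of $P_1,\dots,P_D$.
Choosing the $k_a$ that are optimal for $n+1$ gives $F_{n+1}\le F_n$, and with it the equality in equation \ref{eq:qubit}.
As $N\to\infty$, $M^{(N)}_{ab}\to\binom{a+b}a2^{-a-b-1}$, which gives the limit quoted in the main text.

For the inequality, take the unnormalized $K=f(a)$ with $f(a)=\max(D-a,0)$.
In a coherent state, $a$ is a sum of $n$ independent bits.
If $a'$ is the sum of $n-1$ of them, the Efron-Stein inequality \cite{efron} gives
\begin{equation}
\begin{split}
\Var_zK&\le ny(1-y)\,\mathbb E\big[(f(a'+1)-f(a'))^2\big]\\
&\le ny\Pr[a'<D]=\sum_{s=1}^Ds\Pr[a=s].
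\end{split}
\end{equation}
Each $\Pr[a=s]$ integrates to one under $d\mu$, so $\mathcal E(K)\le D(D+1)/2$.
Dividing by $\Tr K^2=D(D+1)(2D+1)/6$ gives $3/(2D+1)$.

\section{Ensembles in Any Dimension}
\label{sec:qudit}

In this section we derive equation \ref{eq:qudit}.
We turn a slowly varying function on $X$ into an operator of small rank to build a protocol, and go in the opposite direction to bound all protocols.
Throughout, $t=E_D^{1/3}<1/3$, and $\|\cdot\|$ is the $L^2$ or Hilbert-Schmidt norm.

\subsection{Geometric tools}
Sums and products over $(i,j)$ run over the $m$ pairs with $i<j\le d$ and $i\le r$.
Let $\nu$ be a real vector with $\nu_i>\nu_j$ for all such pairs and $\nu_{r+1}=\dots=\nu_d$.
It defines an invariant K\"ahler metric on $X$,
\begin{equation}
g_\nu=\sum_{(i,j)}(\nu_i-\nu_j)\,\big|(U^\dagger dU)_{ji}\big|^2 .
\end{equation}
For $\nu=\lambda$ this is the Fubini-Study metric of the states $\ket z$.
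We use the following standard facts about flag manifolds \cite{borel}.
The volume, and Weyl's formula for the dimension, are
\begin{equation}
\label{eq:vol}
\begin{split}
\mathrm{Vol}(g_\nu)&=\pi^m\prod_{(i,j)}\frac{\nu_i-\nu_j}{j-i},\\
d_\lambda&=\prod_{(i,j)}\frac{\lambda_i-\lambda_j+j-i}{j-i}.
\end{split}
\end{equation}
The functions $\langle z\vert\psi\rangle$, for $\ket\psi\in V_\lambda$, are precisely the holomorphic sections of a line bundle $L_\lambda$ (the Borel-Weil theorem).
The anticanonical bundle is $L_\chi$, where $\chi$ is the sum of the $m$ roots labelled by $(i,j)$, and every $g_\nu$ has positive Ricci curvature.
Explicitly, $\chi_i=d+1-2i$ for $i\le r$ and $\chi_j=-r$ for $j>r$.
Thus $\chi_i-\chi_j\ge j-i$ for each pair, and equation \ref{eq:vol} shows that $\mu$ is at most $\pi^{-m}$ times the volume measure of $g_{\lambda+\chi}$.

We also use three published theorems.

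(i) \textit{H\"ormander's estimate} \cite{hormander}.
On a compact K\"ahler manifold, consider a section $\sigma$ of the canonical bundle times a positive line bundle.
The squared $L^2$ distance from $\sigma$ to the holomorphic sections is at most $\int|\bar\partial\sigma|^2$, measured in the metric given by the curvature of the positive bundle.
For $L_\lambda$, the positive bundle is $L_{\lambda+\chi}$ and the metric is $g_{\lambda+\chi}$.
In our normalization $|\bar\partial\varphi|^2=\frac14|\nabla\varphi|^2$ for a real function $\varphi$.

(ii) \textit{The Bishop and Cheng comparison theorems} \cite{cheng}.
On a closed manifold of dimension $2m$ with nonnegative Ricci curvature, a ball of radius $R$ has volume at most $\pi^mR^{2m}/m!$.
It supports a nonzero Lipschitz function $\varphi\ge0$ with $\|\nabla\varphi\|^2\le(\zeta_m/R)^2\|\varphi\|^2$.

(iii) \textit{The Faber-Krahn inequality for small volumes} \cite{berard}.
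On a fixed closed Riemannian manifold of dimension $2m$, a Lipschitz function $h$ that vanishes outside an open set of volume at most $\Omega$ obeys
\begin{equation}
\label{eq:FK}
\|\nabla h\|^2\ge(1-o(1))\,\zeta_m^2\Big(\frac{\pi^m}{m!\,\Omega}\Big)^{1/m}\|h\|^2 ,
\end{equation}
where $o(1)$ depends only on the manifold and on $\Omega$, and vanishes as $\Omega\to0$.

\subsection{Passing between rank and volume}
We represent a positive operator by its decreasing list of eigenvalues, viewed as a step function on $[0,\infty)$ with steps of unit width.
We represent a nonnegative function on $X$ by its decreasing rearrangement with respect to $\mu$.
Both are taken to be right-continuous and extended by zero, and both preserve the norm.
We write $g\prec f$ if $\int_0^sg\le\int_0^sf$ for all $s$.
For $K\ge0$, $\varphi\ge0$ and $T_\varphi=\int\varphi(z)\proj z\,d\mu$, the Berezin-Lieb inequalities \cite{berezin} state that
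\begin{equation}
\label{eq:BL}
u_K\prec K,\qquad T_\varphi\prec\varphi .
\end{equation}
Both follow from the identity $\Tr(KT_\varphi)=\int\varphi\,u_K\,d\mu$.
For the first, take $\varphi$ to be the indicator of a set of measure $s$, so that $0\le T_\varphi\le\id$ and $\Tr T_\varphi=s$.
For the second, take $0\le K\le\id$ with trace $s$, so that $0\le u_K\le1$ and $\int u_K\,d\mu=s$.

Now suppose that $g\prec f$, and that $f$ vanishes beyond $(1-t)S$.
We claim that
\begin{equation}
\label{eq:trunc}
\big\|(g-g(S))_+\big\|\ge\|g\|-\sqrt{\frac{\|f\|^2-\|g\|^2}{t}},
\end{equation}
where $(\cdot)_+$ is the positive part.
Since $g$ is a positive combination of indicators of intervals $[0,s)$, we have $\int g(f-g)\ge0$.
Hence
\begin{equation}
\int_{(1-t)S}^\infty g^2\le\|f-g\|^2\le\|f\|^2-\|g\|^2 .
\end{equation}
Because $g$ is nonincreasing,
\begin{equation}
\|\min(g,g(S))\|^2=Sg(S)^2+\int_S^\infty g^2\le\frac1t\int_{(1-t)S}^\infty g^2 .
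\end{equation}
The claim follows from the triangle inequality, since $g=(g-g(S))_++\min(g,g(S))$.

\subsection{The protocol}
Fix any $\lambda$, use the metric $g_{\lambda+\chi}$, and choose $R$ so that $R^{2m}/m!=(1-t)D$.
By (ii) there is a function $\varphi\ge0$, supported on a set of $\mu$-measure at most $(1-t)D$, with $\int\varphi^2d\mu=1$ and
\begin{equation}
\frac14\int|\nabla\varphi|^2d\mu\le\beta:=\frac{\zeta_m^2}{4R^2}\le\frac{t^3}{1-t}.
\end{equation}
Let $T=T_\varphi$.
Apply (i) to the section $\varphi(z)\langle z\vert\psi\rangle$, whose holomorphic projection is $\bra zT\ket\psi$, and sum over an orthonormal basis of vectors $\ket\psi$.
(This use of the estimate is familiar from the theory of determinantal processes \cite{berman}.)
The result is
\begin{equation}
1-\Tr T^2\le\frac14\int|\nabla\varphi|^2d\mu\le\beta .
\end{equation}
Let $B$ be the self-adjoint operator on $L^2(\mu)$ with kernel $|\langle z\vert z'\rangle|^2$.
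Then $u_T=B\varphi$ and $\Tr T^2=\langle\varphi,B\varphi\rangle$.
Since $(1-B)^2\ge0$,
\begin{equation}
\mathcal E(T)=\langle\varphi,(B-B^2)\varphi\rangle\le\langle\varphi,(1-B)\varphi\rangle\le\beta .
\end{equation}

The operator $T$ has a small variance, but its rank may be too large.
Let $\theta$ be its $(D+1)$th largest eigenvalue (or zero if $d_\lambda\le D$), and set $K=(T-\theta)_+$, which has rank at most $D$.
The map $y\mapsto(y-\theta)_+$ does not increase distances, so it does not increase the variance in any state, and $\mathcal E(K)\le\beta$.
Equations \ref{eq:BL} and \ref{eq:trunc}, with $S=D$, give $\|K\|\ge\sqrt{1-\beta}-\sqrt{\beta/t}$.
This is positive for $t<1/3$, and squaring it gives $\|K\|^2\ge1-2\sqrt{\beta/t}$.
Therefore
\begin{equation}
\eps_\lambda\le\frac{\beta}{1-2\sqrt{\beta/t}}\le\frac{t^3}{1-t-2t\sqrt{1-t}}\le\frac{E_D}{1-3t}.
\end{equation}
This holds for every $\lambda$, so equation \ref{eq:upperblock} gives the first line of equation \ref{eq:qudit}.

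\subsection{The lower bound for one block}
Fix $D$ and a spectrum $x_1>\dots>x_r>0$, with $x_j=0$ for $j>r$.
Call $\lambda$ \textit{typical} if $|\lambda_i/N-x_i|\le N^{-1/4}$ for all $i$.
The total probability of the other $\lambda$ vanishes as $N\to\infty$ \cite{keyl}.
Below, $o(1)$ refers to this limit and is uniform over typical $\lambda$.
We show that
\begin{equation}
\label{eq:typical}
\eps_\lambda\ge(1-3t)E_D-o(1).
\end{equation}
We may assume that $\eps_\lambda\le E_D=t^3$.

Let $K$ be optimal and let $u=u_K$, so that $\|u\|^2=1-\eps_\lambda$.
A small displacement of $z$ changes $u$ by $2\,\mathrm{Re}\,\langle\delta z\vert(K-u)\ket z$.
Only the part of $\ket{\delta z}$ orthogonal to $\ket z$ contributes, so $|\nabla u|^2\le4\Var_zK$ in the metric $g_\lambda$.
Now apply equations \ref{eq:BL} and \ref{eq:trunc} with $S=D/(1-t)$.
They give a function $h=(u-\theta)_+$, for some $\theta\ge0$, which vanishes outside an open set of $\mu$-measure at most $S$ and satisfies
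\begin{equation}
\begin{split}
\int h^2d\mu&\ge\big(\sqrt{1-t^3}-t\big)^2\ge1-2t,\\
\int|\nabla h|^2d\mu&\le4\eps_\lambda .
\end{split}
\end{equation}
For typical $\lambda$ the metric $g_\lambda/N$ converges to the fixed metric $g_x$, and $d_\lambda=(1+o(1))N^m\mathrm{Vol}(g_x)/\pi^m$ by equation \ref{eq:vol}.
In the metric $g_x$, the set on which $h$ is nonzero therefore has volume at most $(1+o(1))\pi^mS/N^m$, which tends to zero.
We apply equation \ref{eq:FK} and convert the gradient back to $g_\lambda$, which divides its square by $(1+o(1))N$.
This yields
\begin{equation}
4\eps_\lambda\ge(1-o(1))\,\frac{\zeta_m^2}{(m!\,S)^{1/m}}\,(1-2t).
\end{equation}
Since $(1-t)^{1/m}(1-2t)\ge1-3t$, equation \ref{eq:typical} follows.

\subsection{The lower bound for the ensemble}
A general protocol need not preserve $\lambda$, and the states $\rho_\lambda$ are not pure, so one more step is needed.
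Let $\rho_z=U\,\mathrm{diag}(x)\,U^\dagger$, where $U$ represents the point $z$.
Let $\xi<1$ be the largest of the ratios $x_{i+1}/x_i$ with $i<r$ (or zero if $r=1$).

In block $\lambda$, the largest eigenvalue of the state belongs to $\ket z$ and equals $w_\lambda=\prod_ix_i^{\lambda_i}/\Tr\pi_\lambda(\rho_z)$.
The representation is spanned by ordered products of lowering operators acting on $\ket\lambda$, so summing geometric series gives
\begin{equation}
w_\lambda\ge w:=\prod_{i<j\le r}(1-x_j/x_i).
\end{equation}
Every other weight is obtained from $\lambda$ by subtracting at least one simple root, so every other eigenvalue is at most $\xi w_\lambda$.
Hence
\begin{equation}
\label{eq:dom}
\rho_{z,\lambda}\le w_\lambda\big[(1-\xi)\proj z+\xi\id\big].
\end{equation}

Consider the test which measures the block label $\nu$, and accepts if $\nu$ is typical and the system is found in $\ket{z,\nu}$.
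The original ensemble passes with probability $\sum q_\lambda w_\lambda$, summed over typical $\lambda$.

Now pass the ensemble through any allowed channel.
Appending $\tau_\lambda$, applying the channel, measuring $\nu$ and tracing out the permutation register defines Kraus operators $A:V_\lambda\to V_\nu$.
These have rank at most $D$, and $\sum_{\nu,A}\Tr A^\dagger A=d_\lambda$.
For typical $\lambda$ and $\nu$ we have $d_\lambda/d_\nu=1+o(1)$.
By equations \ref{eq:dom}, \ref{eq:kraus} and \ref{eq:typical}, a typical input block then passes with a probability, averaged over $z$, of at most
\begin{multline}
w_\lambda\sum_{\nu\ \mathrm{typical},\,A}\Tr(A^\dagger A)\bigg[(1-\xi)\sqrt{\frac{F_\lambda F_\nu}{d_\lambda d_\nu}}+\frac{\xi}{d_\nu}\bigg]\\
\le w_\lambda\big[1-(1-\xi)(1-3t)E_D\big]+o(1).
\end{multline}
The other input blocks contribute $o(1)$.
The trace distance is at least the drop in the probability of passing, so for some $z$ the error is at least
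\begin{equation}
w\,(1-\xi)(1-3t)E_D-o(1).
\end{equation}
This bound involves only states of one spectrum, which shows that the leading term of equation \ref{eq:cost} is needed even when that spectrum is known.
In equation \ref{eq:error} the spectrum is free, so we may take $\xi$ as small as we like after letting $N\to\infty$.
Then $w\to1$, and we obtain the second line of equation \ref{eq:qudit}.
Equation \ref{eq:cost} follows by solving $E_D=(1+o(1))\eps$ for $D$.

\section{Estimating a Spin Component After Storage}
\label{sec:var}

Here the input is $N$ copies of a pure qubit, which form a spin $J=N/2$ with components $J_i$.
After storage an axis $\mathbf n$ is announced, and the memory is measured in any way that depends on $\mathbf n$ and on the record.
The result must be an unbiased estimate of $\langle J_{\mathbf n}\rangle/N$ for every input.
The square of this quantity averages to $1/12$, so $v=\bar s-1/12$, where $\bar s$ is the second moment of the estimate, averaged uniformly over states and axes.

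\subsection{An inequality for spin matrices}
Let $\ket{e_a}$ be any orthonormal basis, and let $p$ be a probability distribution with at most $D$ nonzero entries, in decreasing order.
Define $W_{ab}=\sum_i|\bra{e_a}J_i\ket{e_b}|^2$ and
\begin{equation}
G=\sum_{a,b}\frac{2p_ap_b}{p_a+p_b}\,W_{ab}.
\end{equation}
We claim that
\begin{equation}
\label{eq:G}
G\le\eta\,J(J+1),\qquad\eta:=1-\frac{2\gamma}{N+2}.
\end{equation}
Since $\sum_bW_{ab}=J(J+1)$,
\begin{equation}
\label{eq:deficit}
J(J+1)-G=\sum_{a<b}W_{ab}\,\frac{(p_a-p_b)^2}{p_a+p_b}.
\end{equation}
For $p_a\ge p_b$, the last factor is the integral of $8yy'/(y+y')^3$ over the region $p_b\le y<y'<p_a$.
The sum is therefore an integral, with a positive weight, of the quantities
\begin{equation}
\label{eq:cut}
\sum_i\Tr\big[PJ_i(\id-P')J_i\big]\ge0 ,
\end{equation}
where $P\le P'$ project onto the $\ket{e_a}$ with $p_a>y'$ and $p_a>y$, respectively.

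Each of these quantities is smallest for the basis $\ket{e_a}=\ket a$.
If $P'$ has a larger rank than $P$, equation \ref{eq:cut} vanishes in that basis, because $J_i$ changes $a$ by at most one.
If $P'=P$ has rank $s$, write $\mathcal L(P)=(b_0Pb_0^\dagger+b_1Pb_1^\dagger)/N$ in terms of Schwinger bosons, which gives
\begin{equation}
N^2\Tr[\mathcal L(P)^2]=\tfrac12N^2s+2\sum_i\Tr(PJ_iPJ_i).
\end{equation}
By equation \ref{eq:loss} the last sum is largest for $P=P_s$.
Equation \ref{eq:cut} equals $sJ(J+1)$ minus this sum, so it is smallest there.

In the basis $\ket a$, the only nonzero $W_{ab}$ with $a<b$ are $W_{a,a+1}=(a+1)(N-a)/2$.
Hence equation \ref{eq:deficit} is at least $N\gamma/2$, which is equation \ref{eq:G}.
Equality holds in the basis $\ket a$ when $p$ minimizes equation \ref{eq:gamma}.

\subsection{The optimal variance}
Let the encoder have Kraus operators $A_\ell$ on the symmetric subspace.
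Let $O_{\ell,\mathbf n}$ be the first-moment operator of the final measurement; its second-moment operator is at least $O_{\ell,\mathbf n}^2$.
An operator is determined by its expectation values in coherent states, so the estimate is unbiased only if
\begin{equation}
\label{eq:unbiased}
\sum_\ell A_\ell^\dagger O_{\ell,\mathbf n}A_\ell=J_{\mathbf n}/N .
\end{equation}
Write $A_\ell=\sqrt{c_\ell}\sum_a\sqrt{p_a}\,\ket{f_a}\bra{e_a}$, where the distribution $p$ and the orthonormal vectors depend on $\ell$, and $\sum_\ell c_\ell=N+1$.
Multiplying equation \ref{eq:unbiased} by $J_{\mathbf n}$, taking the trace, and averaging over $\mathbf n$ (denoted by a bar) gives
\begin{multline}
\frac{(N+1)J(J+1)}{3N}\\
=\sum_{\ell,a,b}c_\ell\sqrt{p_ap_b}\ \overline{\bra{f_b}O_{\ell,\mathbf n}\ket{f_a}\bra{e_a}J_{\mathbf n}\ket{e_b}} .
\end{multline}
We factor $p_ap_b$ into $(p_a+p_b)/2$ and $2p_ap_b/(p_a+p_b)$, and apply the Cauchy-Schwarz inequality.
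The sum containing $O$ is at most $\sum_\ell\overline{\Tr(A_\ell^\dagger O_{\ell,\mathbf n}^2A_\ell)}\le(N+1)\bar s$.
The sum containing $J_{\mathbf n}$ is at most $(N+1)\eta J(J+1)/3$, by equation \ref{eq:G}.
Therefore
\begin{equation}
\label{eq:second}
\bar s\ge\frac{J(J+1)}{3N^2\eta}=\frac{N+2}{12N\eta}.
\end{equation}

To reach this bound, use equation \ref{eq:window} with $k_a=\sqrt{p_a}$ for the optimal $p$.
Given the record $U$, measure the observable
\begin{equation}
\bra aO\ket b=\frac{1}{N\eta}\,\frac{2\sqrt{p_ap_b}}{p_a+p_b}\,\bra aU^\dagger J_{\mathbf n}U\ket b
\end{equation}
on the stored levels.
The mean of the result is represented by the operator $(N+1)\int UKOKU^\dagger dU$.
This is linear in $\mathbf n$ and covariant, so it is a multiple of $J_{\mathbf n}$.
Taking its trace against $J_{\mathbf n}$, with $G=\eta J(J+1)$, shows that the multiple is $1/N$.
The average second moment is $G/(3N^2\eta^2)$, which saturates equation \ref{eq:second}.
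Subtracting $1/12$ gives $6Nv=1+\gamma/\eta$, which is equation \ref{eq:var}.

For $D=1$ we have $\gamma=1$.
For $D=2$, minimizing a quadratic gives $\gamma=c-c^2/4$ with $c=1-1/N$.
These yield the three-qubit values in the main text.
In general, $(p-p')^2/(p+p')\le2(\sqrt p-\sqrt{p'})^2$, so the choice $p_a\propto(D-a)^2$ gives $\gamma\le6/(2D+1)$.
For $N\ge10$ it follows that $\gamma/\eta\le3/D$.

\section{Size of the Classical Record}

The measurement of section \ref{sec:block} has a continuous outcome, which we now replace by a finite one.
Let $0<\delta<1$, draw $Q=\lceil6d_\lambda\ln(2d_\lambda)/\delta^2\rceil$ Haar-random unitaries, and let $K_\ell$ be the corresponding rotated copies of $K$.
Define
\begin{equation}
Z_1=\frac{d_\lambda}{Q}\sum_\ell K_\ell^2,\qquad Z_2=\frac{d_\lambda}{Q}\sum_\ell K_\ell\otimes K_\ell .
\end{equation}
Each term lies between $0$ and $b=d_\lambda/Q$.
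We have $\mathbb EZ_1=\id$, and $\mathbb EZ_2\le\id$ because $2K\otimes K\le K^2\otimes\id+\id\otimes K^2$.
The matrix variance of each sum is thus at most $b$.
For such a sum in dimension $n$, the matrix Bernstein inequality \cite{tropp} bounds the probability of a deviation of $\delta$ in operator norm by $2n\,e^{-3\delta^2/(8b)}$.
The two probabilities add to at most $4d_\lambda^2(2d_\lambda)^{-9/4}<1$, so we can fix unitaries for which both deviations are below $\delta$.

Now use the measurement operators $\sqrt{b/(1+\delta)}\,K_\ell$.
Since $Z_1\le(1+\delta)\id$, they can be completed by one further outcome, on which the memory is reset.
For the input $\ket z$, let $\sigma$ be the part of the output that comes from the first $Q$ outcomes.
By equation \ref{eq:eigen},
\begin{equation}
(1+\delta)\,\sigma\ket z=(\id\otimes\bra z)Z_2\ket z\ket z=F_\lambda\ket z+\ket{\Delta},
\end{equation}
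where $\ket\Delta$ has norm at most $\delta$.
Removing the coherences of $\sigma$ between $\ket z$ and its orthogonal complement therefore moves the output by at most $\delta$ in trace distance.
The resulting state is at least $(F_\lambda-2\delta)\proj z$.
The error is thus at most $\eps_\lambda+3\delta$ for coherent states, and by convexity for every $\rho_\lambda$.

There are at most $(N+1)^{r-1}$ values of $\lambda$, and $d_\lambda\le(N+1)^m$ by equation \ref{eq:vol}.
Recording $\lambda$ and $\ell$ takes the number of bits stated in the main text.

If the spectrum is known and its $r$ nonzero eigenvalues are distinct, the label $\lambda$ need not be recorded.
Hayden \textit{et al.} give a code with error $o(1)$ whose encoder outputs, up to trace distance $o(1)$, the state $\rho_\nu$ of one fixed block with at most $r$ rows and $\log_2d_\nu=m\log_2N+O(1)$ (Theorems 2 and 3 of Ref.~\cite{hayden}).
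Inserting our protocol for that block between their encoder and decoder gives an error of at most $\eps_\nu+3\delta+o(1)$.
For fixed $D$ and $\delta$, the quantum memory has dimension $D$ and the record has $m\log_2N+O(\log\log N)$ bits.

\end{document}
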